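\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\harpoon}{\rightharpoonup}
\newcommand{\LR}{\mathcal{L}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Asc}{Asc}

\title[Inequalities and involutions for skew rules]
  {Inequalities and involutions for\\ skew Littlewood-Richardson rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add a remainder term to the Hopf-algebraic skew Littlewood-Richardson
formula of Lam, Lauve, and Sottile, and determine when its partial sums are
alternately upper and lower bounds for the product. They are for every tower
of algebras of Hecke type, and so for Brauer characters of symmetric groups
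and for dual canonical bases in symmetric type. For skew Schur functions we
construct a sign-reversing involution that proves the rule and counts each
remainder, solving a problem of Assaf and McNamara. We do the same for Schur
$P$- and $Q$-functions, and we prove the bounds for noncommutative ribbon
Schur functions and for the skew $k$-Pieri rules.
\end{abstract}
\maketitle

The skew Littlewood-Richardson rule was conjectured by Assaf and
McNamara~\cite{AM} and proved, for dual pairs of Hopf algebras, by Lam, Lauve,
and Sottile~\cite{LLS}. It writes a product of two skew functions as an
alternating sum $C_0-C_1+C_2-\dotsb$, where $C_j$ is a sum of skew functions
whose inner shape has lost $j$ cells. Its proofs~\cite{LLS,BMOR} and its
recent Hopf-algebraic relatives~\cite{JL} do not say how the terms cancel.
Sign-reversing involutions are known when one factor is a single
row~\cite{AM}, a single column, or a quantum power sum~\cite{Ko}, and Assaf and
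McNamara ask for a combinatorial proof of the whole rule.

We show that in all three skew Littlewood-Richardson rules of~\cite{LLS}, and
in many further Hopf algebras, each $C_j$ cancels against its two neighbors.
Thus every partial sum bounds the product coefficientwise, with error at most
the first omitted $C_j$. We begin with a formula for the error and a general
positivity theorem (Theorems~\ref{th:algebraic} and~\ref{th:tower}). We then
carry out the cancellation on tableaux, for arbitrary ordinary and shifted skew
shapes (Theorems~\ref{th:schur} and~\ref{th:PQ}).

\section{A Hopf algebraic remainder formula}\label{sec:hopf}

Let $H$ be a graded connected Hopf algebra over $\mathbb Q$ with
finite-dimensional components, counit $\varepsilon$, and antipode $S$, and let
$H^*$ be its graded dual. We write $\Delta h=\sum h_1\otimes h_2$ with
homogeneous factors. For $g,h\in H$ and $a\in H^*$, the actions of these
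algebras on each other are given by
\[
  a\harpoon h\ =\ \sum\langle h_2,a\rangle h_1
  \qquad\mbox{and}\qquad
  \langle g,h\harpoon a\rangle\ =\ \langle g\cdot h,a\rangle\,.
\]
Fix $g$, $h$, and $a$. Lemma~1 of~\cite{LLS} states that
$(a\harpoon g)\cdot h=\sum_j(-1)^jC_j$, where
\[
  C_j\ :=\ (-1)^j\sum_{\deg h_2=j}(S(h_2)\harpoon a)\harpoon(g\cdot h_1)\,.
\]
Define linear operators $D_m$ and $K_m$ on $H$ by $K_{-1}(x):=\varepsilon(x)1$
and, for $m\geq0$,
\begin{equation}\label{eq:K}
  D_m(x)\ :=\ (-1)^m\sum_{\deg x_2=m}x_1\cdot S(x_2)\,,
  \qquad K_m\ :=\ D_m-K_{m-1}\,.
\end{equation}
The $m$th \emph{remainder} is
\begin{equation}\label{eq:E}
  E_m\ :=\ \sum\bigl((K_m(h_2)\harpoon a)\harpoon g\bigr)\cdot h_1
      \ =\ \sum\langle g_2\cdot K_m(h_2),a\rangle\, g_1\cdot h_1\,.
\end{equation}

\begin{lemma}\label{lem:hopf}
We have $E_{-1}=(a\harpoon g)\cdot h$ and $C_m=E_{m-1}+E_m$ for $m\geq0$. Hence
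\begin{equation}\label{eq:trunc}
  (a\harpoon g)\cdot h\ =\ C_0-C_1+\dotsb+(-1)^mC_m+(-1)^{m+1}E_m\,.
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the counit axiom. Expanding both actions and using
coassociativity gives
\[
  C_m\ =\ (-1)^m\sum_{\deg h_3=m}\langle g_2\,h_2\,S(h_3),a\rangle\,g_1h_1
     \ =\ \sum\langle g_2\cdot D_m(h_2),a\rangle\,g_1h_1\,.
\]
Now substitute $D_m=K_{m-1}+K_m$.
\end{proof}

By the antipode axiom, $K_m$ vanishes in degrees at most $m$. So $E_m=0$ for
large $m$, and~\eqref{eq:trunc} then becomes the formula of~\cite{LLS}.

\section{Application to positive bases}\label{sec:bases}

Let $\{L_\lambda\}$ be a homogeneous basis of $H$ containing $L_\emptyset=1$,
with dual basis $\{R_\lambda\}$, and put $|\lambda|=\deg L_\lambda$ and
$L_{\mu/\lambda}=R_\lambda\harpoon L_\mu$. Write
\[
  L_\alpha\cdot L_\nu\ =\ \sum_\lambda b^{\,\lambda}_{\alpha,\nu}L_\lambda
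  \qquad\mbox{and}\qquad
  \Delta(L_{\tau/\sigma})\ =\
  \sum_{\pi,\rho}c^{\,\tau}_{\pi,\rho,\sigma}\,L_\pi\otimes L_\rho\,.
\]
The basis is \emph{positive} if these constants are nonnegative. We write
$x\geq0$ when all coefficients of $x$ in this basis are nonnegative.

Take $g=L_\mu$, $a=R_\lambda$, and $h=L_{\tau/\sigma}$ in
Section~\ref{sec:hopf}. If the antipode has the form
$S(L_\rho)=(-1)^{|\rho|}L_{\rho^{\mathsf T}}$, then
\begin{equation}\label{eq:layer}
  C_j\ =\ \sum_{|\rho|=j}\ \sum_{\pi,\lambda^-\!,\mu^+}
   c^{\,\tau}_{\pi,\rho,\sigma}\;b^{\,\lambda}_{\lambda^-\!,\rho^{\mathsf T}}\;
   b^{\,\mu^+}_{\mu,\pi}\;L_{\mu^+/\lambda^-}\,,
\end{equation}
as in~\cite[Thm.~3]{LLS}. The results of this section need no assumption on
$S$. Call a positive basis \emph{enveloping} if $E_m\geq0$ for all
$m,\lambda,\mu,\sigma,\tau$. By Lemma~\ref{lem:hopf}, this means that for
$m\geq0$,
\begin{equation}\label{eq:envelope}
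  0\ \leq\ (-1)^m\Bigl(\sum_{j=0}^m(-1)^jC_j\ -\
      L_{\mu/\lambda}\cdot L_{\tau/\sigma}\Bigr)\ \leq\ C_{m+1}\,.
\end{equation}

\begin{theorem}[Algebraic Littlewood-Richardson formula with remainder]
\label{th:algebraic}
For $m\geq0$ we have
$L_{\mu/\lambda}\cdot L_{\tau/\sigma}=\sum_{j\leq m}(-1)^jC_j+(-1)^{m+1}E_m$,
where
\begin{equation}\label{eq:remainder}
  E_m\ =\ \sum_{\xi,\eta,\nu,\alpha}c^{\,\tau}_{\xi,\eta,\sigma}\;
  \langle K_m(L_\eta),R_\nu\rangle\;b^{\,\lambda}_{\alpha,\nu}\;
  L_{\mu/\alpha}\cdot L_\xi\,.
\end{equation}
A positive basis is enveloping if and only if $K_m(L_\eta)\geq0$ for all $m$
and $\eta$. In that case its dual basis is also enveloping.
\end{theorem}

\begin{proof}
Substituting $\Delta L_\mu=\sum L_{\mu/\alpha}\otimes L_\alpha$ and the
coproduct of $L_{\tau/\sigma}$ into~\eqref{eq:E} gives~\eqref{eq:remainder},
which shows that the condition is sufficient. If $\mu=\sigma=\emptyset$ and
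$|\lambda|=|\tau|$, then $E_m=\langle K_m(L_\tau),R_\lambda\rangle$, so it is
necessary. Finally, the operators~\eqref{eq:K} for $H^*$ are the transposes of
those for $H$.
\end{proof}

\begin{remark}
Positivity alone does not give~\eqref{eq:envelope}, even when the antipode is
as in~\eqref{eq:layer}. In the polynomial ring on one primitive element $x$ of
degree $3$, we have $K_1(x)=-x$.
\end{remark}

Representation theory supplies many enveloping bases. Let $A_0,A_1,\dotsc$ be
algebras over an algebraically closed field $\Bbbk=A_0$, with associative
unital embeddings $A_i\otimes A_j\to A_{i+j}$. An element $t\in A_2$ has images
$t_1,\dotsc,t_{n-1}$ in $A_n$. Let $A_n^{\leq d}$ be spanned by the products of
elements of $A_1^{\otimes n}$ and at most $d$ of the $t_i$. For
$w\in\mathfrak S_n$, let $t_w$ be the product of the $t_i$ along a reduced word
for $w$. We say that the tower is \emph{of Hecke type} if, for some $t$,
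\begin{itemize}
\item the spaces $A_n^{\leq d}$ exhaust $A_n$;
\item modulo $A_n^{\leq\ell(w)-1}$, the element $t_w$ is independent of the
      reduced word; and
\item the $t_w$ with $\ell(w)\leq d$ form a basis of $A_n^{\leq d}$ as a right
      $A_1^{\otimes n}$-module.
\end{itemize}

\begin{theorem}[Skew Littlewood-Richardson inequalities]\label{th:tower}
In a tower of Hecke type, choose finitely many finite-dimensional simple
$A_n$-modules for each $n$, and suppose that their classes span a Hopf algebra
under induction and restriction. Then these classes form an enveloping basis,
and so does the dual basis.
\end{theorem}

\begin{proof}
Fix $0\leq m<n$ and put $I=\{1,\dotsc,n{-}m{-}1\}$. A subset $J$ of
$\{1,\dotsc,n{-}1\}$ generates a Young subgroup of $\mathfrak S_n$ with
$n-|J|$ blocks. Let $A_J\subset A_n$ be the corresponding tensor product of
algebras, and let $\Psi_J$ be the corresponding component of the iterated
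coproduct, followed by the product. Takeuchi's formula~\cite{Ta} states that
$S=\sum_J(-1)^{n-|J|}\Psi_J$ in degree $n$. Using it in~\eqref{eq:K}, we see
that for $j<n$ the operator $(-1)^jD_j$ is the sum of $(-1)^{n-1-|J|}\Psi_J$
over those $J$ whose first block has size $n-j$. Therefore, in degree $n$,
\begin{equation}\label{eq:cube}
  K_m\ =\ \sum_{J\supseteq I}(-1)^{|J\smallsetminus I|}\,\Psi_J\,.
\end{equation}

Let $\Asc(w)$ be the ascent set of $w$. The $w$ with $J\subseteq\Asc(w)$ are
the minimal left coset representatives for the Young subgroup. Factoring
reduced words accordingly shows that these $t_w$ are a basis of $A_n$ as a
right $A_J$-module. So induction is exact, the basis of simple modules is
positive, and $\Psi_J$ sends the class of a module $M$ to that of
$M_J:=A_n\otimes_{A_J}M$.

The surjections $M_J\to M_{J\cup\{i\}}$, with the usual signs, make
$\bigoplus_{J\supseteq I}M_J$ a complex of $A_n$-modules. Filter $M_J$ by the
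images of $A_n^{\leq d}\otimes M$. The same factorization shows that the
associated graded space is the direct sum of the $t_w\otimes M$ with
$J\subseteq\Asc(w)$, and that for every other $w$ the image of $t_w\otimes M$
has filtration degree less than $\ell(w)$. The associated graded maps are thus
coordinate projections. So the associated graded complex is a direct sum over
$w$, whose summand has one copy of $M$ for each $J$ with
$I\subseteq J\subseteq\Asc(w)$, joined by signed identity maps. This summand is
exact unless $\Asc(w)=I$.

It follows that our complex has cohomology only at $M_I$. By~\eqref{eq:cube},
$K_m[M]$ is the class of that cohomology module, and
Theorem~\ref{th:algebraic} applies.
\end{proof}

\begin{remark}
The Hecke algebras of type $A$, with any parameter and in any characteristic,
form a tower of Hecke type, and Mackey's formula provides the Hopf structure
(see~\cite{BL}). This includes the Brauer characters of symmetric groups.
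Quiver Hecke algebras are of Hecke type by~\cite[Thm.~2.5]{KL}. In symmetric
type and characteristic zero, their graded simple modules give the dual
canonical basis~\cite{VV}, which is therefore enveloping at $q=1$, as is the
canonical basis. For Hecke algebras and $m=n-1$, the complex above is the
Coxeter complex of~\cite{Ka,LS}, and our argument extends the one known in that
case.
\end{remark}

\section{An involution for skew Schur functions}\label{sec:schur}

We draw diagrams in the English style and follow~\cite{Fu} for tableaux and
their plactic product. Fix a standard tableau $O_\beta$ of each shape $\beta$,
and let $\LR^\nu_{\alpha,\beta}$ be the set of standard tableaux of shape
$\nu/\alpha$ that rectify to $O_\beta$. Its size is the Littlewood-Richardson
coefficient $c^{\,\nu}_{\alpha,\beta}$. We use the following classical
bijections~\cite{Fu,H2,BSS}.
\begin{enumerate}
\item[(T1)] For any tableau $T$ of shape $\nu$, recording tableaux identify the
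 factorizations $T=A\cdot B$ having $\sh A=\alpha$ and $\sh B=\beta$ with
 $\LR^\nu_{\alpha,\beta}$.
\item[(T2)] For any tableau $B$ of shape $\beta$, dual equivalence identifies
 the tableaux of shape $\nu/\alpha$ that rectify to $B$ with
 $\LR^\nu_{\alpha,\beta}$.
\item[(T3)] Switching is an involution that moves two adjacent standard
 tableaux past each other and preserves their rectifications. It identifies
 $\LR^\nu_{\alpha,\beta}$ with $\LR^\nu_{\beta,\alpha}$.
\item[(T4)] If $\Pi$ is a rectangle and $\gamma^\vee$ is $\Pi/\gamma$ rotated by
 a half-turn, then rectification is a bijection from standard tableaux of shape
 $\Pi/\gamma$ to those of shape $\gamma^\vee$.
\end{enumerate}
Products and rectification both commute with deleting all letters above a given
one.

Fix partitions $\lambda,\mu,\sigma,\tau$ and a tableau $T$ of shape $\tau$. A
\emph{term} is a quadruple $(S^-\!,S^+\!,S,U)$ of semistandard tableaux, of
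shapes $(\lambda/\lambda^-)'$, $\mu^+/\mu$, $\sigma$, and $\mu^+/\lambda^-$ for
some $\lambda^-$ and $\mu^+$, such that the concatenated reading words of
$S^-\!,S^+\!,S$ are Knuth-equivalent to $T$. Its \emph{level} is
$|\lambda/\lambda^-|$ and its \emph{weight} is the monomial $x^U$. The rule
of~\cite[Thm.~6]{LLS} reads
\begin{equation}\label{eq:SLR}
  s_{\mu/\lambda}\cdot s_{\tau/\sigma}\ =\
  \sum_{(S^-\!,S^+\!,S,U)}(-1)^{|\lambda/\lambda^-|}\,x^U\,,
\end{equation}
and $C_j$ is the total weight of the terms of level $j$. Given an involution,
we say that an object is \emph{rising} if its image has larger level.

\begin{theorem}[Skew Littlewood-Richardson involution]\label{th:schur}
There is an explicit involution on terms that preserves the Knuth class of $U$
and changes the level of every term it moves by exactly one. Its fixed points
have level $0$ and are in weight-preserving bijection with pairs of tableaux of
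shapes $\mu/\lambda$ and $\tau/\sigma$.

This proves~\eqref{eq:SLR}. Moreover, for $m\geq0$ the coefficient of
$s_\theta$ in $E_m$ is the number of rising terms of level $m$ in which $U$ is
a Littlewood-Richardson tableau of content $\theta$.
\end{theorem}

For example, take the product $s_{322/11}\cdot s_2$ from~\cite{AM}. Here
$C_1=s_{422/1}+s_{332/1}+s_{3221/1}$ and $C_2=s_{322}$, and the remainders are
$E_0=s_{322/1}\cdot s_1$ and $E_1=s_{322}$.

We will reduce the theorem to a statement about smaller objects. Fix a
partition $\eta\neq\emptyset$ and a tableau $X$ with $|\eta|$ distinct positive
entries. A \emph{configuration} is a triple $(R,B,A)$ such that, for some
$\rho$ and $\beta$,
\[
  R\in\LR^\eta_{\rho,\beta}\,,\qquad X=B\cdot A\,,\qquad
  \sh B=\beta\,,\qquad \sh A=\rho'\,.
\]
Its \emph{level} is $|\rho|$.

\begin{lemma}\label{lem:config}
There is an explicit involution on configurations that changes the level of
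each one by exactly one.
\end{lemma}

\begin{proof}
\emph{Step 1: Coordinates.}
Let $\Pi$ be the rectangle with $p=\ell(\eta)$ rows and $q=\eta_1$ columns, and
put $\gamma=\beta^\vee$. Switch $R$ with a fixed standard tableau $G$ of shape
$\Pi/\eta$. By (T3) and (T4), this replaces $R$ bijectively by a standard
tableau $Z$ of shape $\gamma/\rho$ with the same rectification as $G$. That
rectification has shape $\eta^\vee$, which has fewer than $p$ rows.

The \emph{corners} of a shape are its addable and removable cells, and we name
them by their contents (column minus row). The sets $\Add(\rho)$ and
$\Rem(\rho)$ alternate along the line, beginning and ending with addable
corners. Two exceptions will be convenient: a corner of $\rho'$ takes the name
of its transpose, and a corner of $\beta$ takes the name of its image under the
rotation of $\Pi$. Both reverse the order of contents. Inside $\Pi$ we then
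have $\Rem(\beta)=\Add(\gamma)$ and $\Add(\beta)=\Rem(\gamma)$. Corners outside
$\Pi$ are named $-p$ or $q$, and each of these two numbers lies in exactly one
of $\Add(\beta)$ and $\Add(\gamma)$.

\emph{Step 2: Inserting in $Z$.}
Regard $Z$ as a chain of shapes from $\rho$ to $\gamma$, and carry a corner
$a\in\Add(\rho)$ up the chain. At a step $z\subset z^+$ it stays in place
unless its cell is $z^+/z$, in which case it is \emph{bumped} to the preceding
corner of $z^+$. Let $u(a)\in\Add(\gamma)$ be its final position. Adding the
carried cell to each shape of the chain gives a standard tableau $Z^+$. This is
the internal insertion of~\cite{SS}.

The tableaux $Z$ and $Z^+$ have the same rectification. Indeed, choose a
tableau $W$ of shape $\rho$ and a further letter, all smaller than the entries
of $Z$, so that row-inserting this letter into $W$ creates the cell $a$.
Inserting it into $W\cup Z$ gives a tableau whose large letters form $Z^+$, and
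Knuth equivalence survives the deletion of the small letters.

We may also carry $b\in\Rem(\gamma)$ down the chain. It stays in place unless
its cell is $z^+/z$. In that case it moves to the following corner of $z$, or,
if there is none, to $+\infty$, where it remains. Let $\bar u(b)$ be its final
position. When $\bar u(b)$ is finite, we may delete the carried cells, and this
operation is inverse to insertion, step by step. Put $\bar u(-p)=-\infty$ and
$\bar u(q)=+\infty$. Then
\begin{equation}\label{eq:I}
  u(a)<b\iff a<\bar u(b)\qquad\mbox{for }a\in\Add(\rho),\ b\in\Add(\beta).
\end{equation}
This is clear if $b$ is outside $\Pi$. Otherwise it suffices to treat a chain
with one step, where both sides are equivalent to $a\leq b$.

\emph{Step 3: Passing a letter between $B$ and $A$.}
For $c\in\Rem(\beta)$, write $B=B^-\cdot x$, where $B^-$ lacks the cell $c$.
Let $\bar v(c)\in\Add(\rho)$ be the new cell of $x\cdot A$. For
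$r\in\Rem(\rho)$, write $A=y\cdot A^-$, where $A^-$ lacks the cell $r$. Let
$v(r)\in\Add(\beta)$ be the new cell of $B\cdot y$. Put $\bar v(-p)=+\infty$
and $\bar v(q)=-\infty$. Then
\begin{equation}\label{eq:II}
  c<v(r)\iff r<\bar v(c)\qquad\mbox{for }c\in\Add(\gamma),\ r\in\Rem(\rho).
\end{equation}
This is clear if $c$ is outside $\Pi$. Otherwise both sides say that $y<x$, by
the row and column bumping lemmas and our naming of corners.

\emph{Step 4: A unique fixed corner.}
Put $\varphi(a)=\bar v(u(a))$ for $a\in\Add(\rho)$ and $\varphi(r)=\bar u(v(r))$
for $r\in\Rem(\rho)$. Each value is infinite or is a corner of $\rho$ of the
same kind as the argument. By~\eqref{eq:I} and~\eqref{eq:II}, $a<\varphi(r)$ if
and only if $r<\varphi(a)$. Consecutive corners $d<d'$ are of different kinds,
so for them this says
\begin{equation}\label{eq:cross}
  \varphi(d)>d\iff\varphi(d')\geq d'\,.
\end{equation}
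The first corner $a$ has $u(a)\leq a\leq0<q$, so $\varphi(a)\neq-\infty$ and
$\varphi(a)\geq a$. The last corner $a$ lies in the first row. If $u(a)=-p$,
then it is bumped once in each of the rows $1,\dotsc,p$, and the entries
responsible form a decreasing subsequence of length $p$ in the reading word of
$Z$. This is impossible, since $\eta^\vee$ has fewer than $p$ rows. So
$\varphi(a)\leq a$ for the last corner.

Let $d$ be the first corner with $\varphi(d)\leq d$. By~\eqref{eq:cross}, or by
the bound for the first corner, $\varphi(d)=d$. By~\eqref{eq:cross} and
induction, $\varphi(d')<d'$ for every later corner $d'$. Thus $\varphi$ has
exactly one fixed point.

\emph{Step 5: The involution.}
Suppose that the fixed point is $a\in\Add(\rho)$, and put $c=u(a)$, which lies
inside $\Pi$. Replace $(Z,\,B^-\cdot x,\,A)$ by $(Z^+,\,B^-,\,x\cdot A)$. Since
$\bar v(c)=a$, this is a configuration of level $|\rho|+1$. In it $a$ is
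removable, $v(a)=c$, and $\bar u(c)=a$, so its fixed point is again $a$. If the
fixed point is $r\in\Rem(\rho)$, we instead pass the letter $y$ from $A$ to $B$
and undo an insertion in $Z$, starting from $v(r)$. The result has the addable
fixed point $r$. These two moves are inverse to each other.
\end{proof}

\begin{remark}
On symmetric functions of degree $n>m$, the operator $K_m$ is the Kronecker
product with $s_{(n-m,1^m)}$. So the case $\mu=\sigma=\emptyset$,
$|\lambda|=|\tau|$ of Theorem~\ref{th:schur} concerns hook Kronecker
coefficients, for which rules are due to Blasiak~\cite{Bl}, Liu~\cite{Liu}, and
Hayashi~\cite{Hay}. Lemma~\ref{lem:config} is a version of Hayashi's bijection
on pictures, and the idea of locating one corner by comparing bumping routes is
his. We use different coordinates because they extend to shifted shapes. The
plan below, to undo the insertions, make one change, and insert again, goes
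back to~\cite{AM}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:schur}]
Let $S^-$ and $S^+$ rectify to $R^-$ and $R^+$, of shapes $\rho$ and $\pi$, and
let $\kappa$ be the shape of $R^-\cdot R^+$. Apply (T1) twice to
$T=(R^-\cdot R^+)\cdot S$, and apply (T2) to $S^\pm$, transposing in the case
of $S^-$. This identifies a term with a tableau $U$ of shape $\mu^+/\lambda^-$
together with an element
\begin{equation}\label{eq:data}
  (V_1,V_2,V_3,V_4)\ \in\ \LR^{\lambda}_{\lambda^-\!,\rho'}\times
  \LR^{\mu^+}_{\mu,\pi}\times\LR^{\kappa}_{\rho,\pi}\times
  \LR^{\tau}_{\kappa,\sigma}\,.
\end{equation}

Call the numbers between $0$ and $1$ \emph{small} letters, and fix a tableau
$Y$ of shape $\lambda$ with distinct small entries. By (T1), $V_1$ is a
factorization $Y=Y^-\cdot A$ with shapes $\lambda^-$ and $\rho'$. Then $V_2$ is
a factorization $Y^-\cup U=M\cdot N$ with shapes $\mu$ and $\pi$. Write
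$M=M_0\cup M_1$ and $N=B\cup N_1$, where $M_0$ and $B$ consist of the small
letters, and put $\beta=\sh B$. Then $Y^-=M_0\cdot B$. These steps are
reversible, so $(U,V_1,V_2)$ is replaced by an arbitrary $(M,N,A)$ satisfying
$M_0\cdot B\cdot A=Y$.

Next write $O_\beta$ in small letters. By (T2), $V_3$ determines a tableau of
shape $\kappa/\rho$ that rectifies to $O_\beta\cup N_1$. Its small letters form
an element $R\in\LR^\eta_{\rho,\beta}$ for some $\eta$, and its other letters
form a tableau $N_2$ of shape $\kappa/\eta$. Every such pair $(R,N_2)$ arises
from exactly one $(\pi,V_3,N_1)$.

Put $X=B\cdot A$. We have identified a term with two pieces of data. The first
is a tuple $(M,X,\eta,N_2,V_4)$ with $M_0\cdot X=Y$ and $|\eta|=|\sh X|$. The
second is a configuration $(R,B,A)$ for $\eta$ and $X$. If
$\eta\neq\emptyset$, keep the first and apply Lemma~\ref{lem:config} to the
second. The level of the term is $|\rho|$, so it changes by one. Deleting small
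letters shows that $U$ is Knuth-equivalent to $M_1$ followed by $N_1$, and that
$N_1$ is Knuth-equivalent to $N_2$. So the class of $U$ is preserved.

If $\eta=\emptyset$, fix the term. Then $M_0=Y$, so $M_1$ is an arbitrary
tableau of shape $\mu/\lambda$. By (T3) and (T2), the pair $(N_2,V_4)$ is an
arbitrary tableau of shape $\tau/\sigma$, with rectification $N_2$.

Finally, restrict the involution to the terms in which $U$ is a
Littlewood-Richardson tableau of content $\theta$. There are
$\langle C_m,s_\theta\rangle$ of these at level $m$, and
$\langle E_{-1},s_\theta\rangle$ of them are fixed. Since $C_m=E_{m-1}+E_m$,
induction on $m$ shows that $\langle E_m,s_\theta\rangle$ of those at level $m$
are rising.
\end{proof}

\section{An involution for skew Schur $P$- and $Q$-functions}\label{sec:PQ}

In this section partitions are strict and diagrams are shifted, unless they
carry a tilde. A \emph{$Q$-tableau} is a semistandard shifted tableau on a
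marked alphabet, and a \emph{$P$-tableau} is one with no marks on the diagonal.
Their generating functions are $Q_{\mu/\lambda}$ and
$P_{\mu/\lambda}=2^{\ell(\lambda)-\ell(\mu)}Q_{\mu/\lambda}$. Standard tableaux
are unmarked. The size $f^{\,\nu}_{\alpha,\beta}$ of $\LR^\nu_{\alpha,\beta}$
is now the coefficient of $P_\nu$ in $P_\alpha P_\beta$. After division by
$2^{\ell(\mu)-\ell(\lambda)}$, the rule of~\cite[Thm.~8]{LLS} reads
\begin{equation}\label{eq:PQ}
  P_{\mu/\lambda}\cdot Q_{\tau/\sigma}\ =\
  \sum(-1)^{|\rho|}\,2^{\ell(\pi)+\ell(\rho)}\,
  f^{\,\lambda}_{\lambda^-\!,\rho}\,f^{\,\mu^+}_{\mu,\pi}\,
  f^{\,\kappa}_{\rho,\pi}\,f^{\,\tau}_{\kappa,\sigma}\;P_{\mu^+/\lambda^-}\,.
\end{equation}
Accordingly, a \emph{shifted term} consists of a $P$-tableau $U$ of shape
$\mu^+/\lambda^-$, an element of~\eqref{eq:data} with $\rho$ in place of
$\rho'$, and a vector of $\ell(\pi)+\ell(\rho)$ signs. Its level is $|\rho|$
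and its weight is $x^U$.

\begin{theorem}[Shifted skew Littlewood-Richardson involution]\label{th:PQ}
There is an explicit weight-preserving involution on shifted terms that changes
the level of every term it moves by exactly one. Its fixed points have level
$0$ and are in weight-preserving bijection with pairs consisting of a
$P$-tableau of shape $\mu/\lambda$ and a $Q$-tableau of shape $\tau/\sigma$.
The $m$th remainder of~\eqref{eq:PQ} is the total weight of the rising terms of
level $m$, and the bases $\{P_\lambda\}$ and $\{Q_\lambda\}$ are enveloping.
\end{theorem}

The bijection (T1) holds for $P$-tableaux, multiplied by mixed
insertion~\cite{H1,Ser}. The bijection (T2) holds for $Q$-tableaux and the jeu
de taquin of Sagan and Worley, under which a letter occurring only once keeps
its mark~\cite{Sag,Wo,H2}. Both operations again commute with deleting large
letters. Also (T3) and (T4) hold, with $\Pi$ a shifted staircase and
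$\gamma^\vee$ the image of $\Pi/\gamma$ under the content-preserving reflection
of $\Pi$~\cite{H2,TY}.

We need one more result of Haiman, which combines his doubling and conversion
theorems~\cite[\S\S3,\,6]{H1}. Let $\tilde\alpha$ be the ordinary partition with
Frobenius symbol
$(\alpha_1,\alpha_2,\dotsc\mid\alpha_1{-}1,\alpha_2{-}1,\dotsc)$. A cell of
content $i$ in $\alpha$ gives two cells of $\tilde\alpha$, of contents $-i$ and
$i+1$, and these form a horizontal domino when $i=0$.
\begin{enumerate}
\item[(T5)] Let $w$ be a word in distinct positive letters, with mixed
 insertion tableau $A$ of shape $\alpha$. The ordinary insertion tableau
 $\tilde A$ of the \emph{doubled word} $(-w_1)\,w_1\,(-w_2)\,w_2\dotsm$ depends
 only on $A$ and has shape $\tilde\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:two}
Let $W$ be an ordinary tableau and $y<z$ letters, with all entries distinct.
Suppose that row-inserting $y$ and then $z$ creates the cells $d$ and $d^+$.
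Then one of the following holds.
\begin{enumerate}
\item[(i)] Inserting $z$ into $W$ creates $d^+$. The cell $d$ is removable from
 $W\cdot yz$, and reverse insertion from it ejects $y$.
\item[(ii)] Inserting $z$ into $W$ creates $d$. If $d$ is removable from
 $W\cdot yz$, then reverse insertion from it ejects $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number of rows. Let $y'$ and $z'$ be the entries that $y$ and
$z$ bump from the first row in turn, or $\infty$ when nothing is bumped.

Suppose that $z<y'$. Then $z$ alone also bumps $y'$, so it creates $d$. If
$y'=\infty$, then $d$ is not removable. Otherwise, reverse insertion from a
removable $d$ returns $y'$ or $z'$ to the first row, by induction, and either
one displaces $z$. So (ii) holds.

Suppose that $y'<z$. Then $z$ alone bumps $z'$. Returning $y'$ to the first row
of $W\cdot yz$ displaces $y$, and returning $z'$ displaces $z$. So (i) holds if
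$z'=\infty$. Otherwise the alternative that holds for $y'<z'$ and the lower
rows also holds for $y<z$ and $W$.
\end{proof}

Fix $\eta\neq\emptyset$ and a $P$-tableau $X$ on $|\eta|$ distinct positive
letters. A \emph{shifted configuration} is a triple $(R,B,A)$ as in
Section~\ref{sec:schur}, now with $\sh A=\rho$, together with a vector of
$\ell(\beta)+\ell(\rho)$ signs. This vector is nonempty.

\begin{lemma}\label{lem:shifted}
There is an explicit involution on shifted configurations that changes the
level of each one by exactly one.
\end{lemma}

\begin{proof}
We follow the five steps in the proof of Lemma~\ref{lem:config}.

\emph{Step 1.}
Let $\Pi$ be the shifted staircase with $p=q=\eta_1$ rows, and define $\gamma$
and $Z$ as before. The first part of $\eta^\vee$ is less than $q$. An addable or
removable cell of content $i$ now gives \emph{two} corners, $i$ and $-i$, which
coincide if $i=0$. With this convention the corners of a shape alternate as
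before, and the statements relating the corners of $\beta$ and $\gamma$ remain
true.

\emph{Step 2.}
Define $u$, $\bar u$, and $Z^+$ by the same rules, so that~\eqref{eq:I} holds.
A positive corner is bumped to the next row. Any other corner is bumped to a
negative corner in the next column, in a weakly higher row. These are the row
and column phases of Sagan-Worley insertion. That insertion can be reversed
from any removable cell, and in either phase if the cell is off the diagonal.
Two words have the same rectification exactly when they are connected by Knuth
relations and exchanges of the first two letters~\cite{Sag,Wo}, and this
equivalence also survives the deletion of small letters. So the earlier
argument shows that $Z$ and $Z^+$ have the same rectification.

\emph{Step 3.}
Name a corner of $\tilde\alpha$ by $-i$ if its content is $i+1>0$, and by $i$
if its content is $-i\leq0$. This is an order-reversing bijection onto the
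corners of $\alpha$, and it preserves their kinds. The earlier construction,
applied to the ordinary tableaux $\tilde B$ and $\tilde A$, therefore gives maps
$v_+$ and $\bar v_+$ satisfying~\eqref{eq:II}. Let $e=\pm1$ be the first entry
of the sign vector, and put
\[
  v(r)\ :=\ e\,v_+(er)\qquad\mbox{and}\qquad\bar v(c)\ :=\ e\,\bar v_+(ec)\,.
\]
These also satisfy~\eqref{eq:II}, as equality never occurs on either side.

\emph{Step 4.}
We need only show again that $u(a)\neq-q$ for the last corner $a$. Otherwise
$a$ is bumped by entries $z_1<\dotsb<z_q$ of $Z$ that lie in rows
$1,\dotsc,i$ and then in columns $i{+}1,\dotsc,q$, with $z_i$ on the diagonal.
Let $w$ be the inverse of the row reading word of $Z$. Then
$w_{z_1}>\dotsb>w_{z_i}<\dotsb<w_{z_q}$, so
\[
  w_{z_1},\ \dotsc,\ w_{z_i},\ -w_{z_{i+1}},\ \dotsc,\ -w_{z_q}
\]
is a decreasing subsequence of length $q$ in the doubled word of $w$. Mixed
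insertion is dual to Sagan-Worley insertion~\cite{H1}, so $w$ has mixed shape
$\eta^\vee$. By (T5), the insertion tableau of its doubled word has
$\eta^\vee_1<q$ rows, a contradiction. Thus $\varphi$ has exactly one fixed
point.

\emph{Step 5.}
The fixed point depends on $e$, and the length of the sign vector may change,
so this step is new. An \emph{edge} consists of two triples
\[
  (Z,\,B^-\cdot x,\,A)\qquad\mbox{and}\qquad(Z^+,\,B^-,\,x\cdot A)
\]
together with corners $a$ and $c=u(a)$, such that $Z^+$ comes from $Z$ by
insertion at $a$, the new cell of $x\cdot A$ has content $|a|$, and the new cell
of $B^-\cdot x$ has content $|c|$. By (T1), a removable cell of a tableau
determines a unique factorization with a single letter on a given side.

The doubled tableaux of $B^-\cdot x$ and $x\cdot A$ are $\tilde B^-\cdot(-x)x$
and $(-x)x\cdot\tilde A$. Lemma~\ref{lem:two} applies to the first. It applies
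to the second after reversing words and negating letters, which is a
shape-preserving anti-automorphism of the plactic monoid. On each side, the two
new cells eject only $\pm x$, and the letters $\pm x$ create only these cells.
Hence $|\bar v(c)|$ is the content of the new cell of $x\cdot A$ in the lower
triple, and $|v(a)|$ is the content of the new cell of $B^-\cdot x$ in the
upper triple. So the fixed point of $\varphi$ makes each configuration select
exactly one edge. A given edge is selected from below when $\bar v(c)=a$, and
from above when $v(a)=c$.

We claim that equally many sign vectors select an edge from below and from
above. If the lower vectors have length $n$, the upper ones have length
$n+\delta_{a,0}-\delta_{c,0}$.

Suppose that alternative (i) of Lemma~\ref{lem:two} holds on both sides. Then
neither pair of new cells is a domino, so $a,c\neq0$. The letter $x$ belongs to
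the corners $-|c|$ and $|a|$, both for ejection and for insertion, and $-x$
belongs to $|c|$ and $-|a|$. So both selection conditions say that $ac<0$,
whatever $e$ is, and the claim holds.

Suppose that (ii) holds on at least one side. On that side the ejected letter
does not depend on the cell, and the created cell does not depend on the
letter. So $\bar v_+$ is constant on $\{\pm c\}$ below, and $v_+$ is constant on
$\{\pm a\}$ above. Then $\bar v(c)=a$ holds for one value of $e$ if $a\neq0$,
and for both if $a=0$. This gives $2^{n-1+\delta_{a,0}}$ vectors below. In the
same way there are $2^{(n+\delta_{a,0}-\delta_{c,0})-1+\delta_{c,0}}$ vectors
above, which is the same number.

The involution exchanges the two ends of each edge, matching these two sets of
sign vectors in lexicographic order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:PQ}]
Starting from~\eqref{eq:data}, form the $P$-tableaux $M$, $N=B\cup N_1$, and $A$
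as in the proof of Theorem~\ref{th:schur}. Use the last $\ell(\pi)-\ell(\beta)$
signs to decide which diagonal entries of $N_1$ to mark. This makes $N_1$ an
arbitrary $Q$-tableau of shape $\pi/\beta$ and leaves $\ell(\beta)+\ell(\rho)$
signs. Now (T2) produces $R$ and a $Q$-tableau $N_2$ as before. The weight of
the term is $x^{M_1}x^{N_2}$. Apply Lemma~\ref{lem:shifted} when
$\eta\neq\emptyset$. The terms with $\eta=\emptyset$ are identified as before,
and Lemma~\ref{lem:hopf} gives the description of the remainders.

Since $S(Q_\rho)=(-1)^{|\rho|}Q_\rho$, the coefficient of $P_\nu$ in
$D_m(Q_\eta)$ is
\[
  \sum_{|\rho|=m}\ \sum_\beta2^{\ell(\beta)+\ell(\rho)}
  f^{\,\eta}_{\rho,\beta}\,f^{\,\nu}_{\beta,\rho}\,,
\]
the number of shifted configurations of level $m$ for a fixed $X$ of shape
$\nu$. By~\eqref{eq:K} and induction, its coefficient in $K_m(Q_\eta)$ counts
the rising ones. So Theorem~\ref{th:algebraic} applies.
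\end{proof}

\section{Remainders for noncommutative Schur functions}\label{sec:ribbon}

Let $\{F_\alpha\}$ be the fundamental basis of quasisymmetric functions, dual
to the noncommutative ribbon Schur functions $\{R_\alpha\}$. Both are enveloping
by Theorem~\ref{th:tower}, applied to the $0$-Hecke algebras. We make the
remainders in the rule of~\cite[Thm.~9]{LLS} explicit by finding the constants
in~\eqref{eq:remainder}.

\begin{theorem}[Ribbon remainders]
Let $u_1\dotsm u_n$ be a permutation with descent composition $\alpha$, and let
$0\leq m<n$. Then
$\langle K_m(F_\alpha),R_\beta\rangle=\langle F_\alpha,K_m(R_\beta)\rangle$ is
the number of shuffles of $u_1\dotsm u_{n-m}$ with
$u_nu_{n-1}\dotsm u_{n-m+1}$ that end in $u_{n-m}$ and have descent
composition $\beta$.
\end{theorem}

\begin{proof}
Index the fundamental functions by words in distinct letters, through their
descent compositions. The coproduct deconcatenates, the product shuffles
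disjoint words, and the antipode reverses a word of length $m$ and multiplies
by $(-1)^m$; see~\cite{MR}. So $D_m(F_\alpha)$ is the sum over all shuffles of
the two words in the statement. For $m=0$ the only shuffle ends in $u_n$. For
$m>0$, those that do not end in $u_{n-m}$ end in $u_{n-m+1}$, and they are
exactly the shuffles that the statement assigns to $m-1$. The result follows
from~\eqref{eq:K} by induction.
\end{proof}

\section{Inequalities for $k$-Schur functions}\label{sec:k}

The $k$-Schur functions and dual $k$-Schur functions are dual positive
bases~\cite{La}. In degrees at most $k$, both coincide with the Schur
functions.

\begin{theorem}[Skew $k$-Pieri inequalities]
For every $k$, the skew $k$-Pieri and dual $k$-Pieri rules
of~\cite[Thms.~11 and~12]{LLS} satisfy~\eqref{eq:envelope}. For $k\leq3$, both
bases are enveloping.
\end{theorem}

\begin{proof}
In these rules $L_{\tau/\sigma}=h_r$ with $r\leq k$, so
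in~\eqref{eq:remainder} only $L_\eta=h_n$ with $n\leq k$ occurs. For
$0\leq m<n$,
\[
  K_m(h_n)\ =\ \sum_{j=0}^m(-1)^{m-j}h_{n-j}e_j\ =\ s_{(n-m,1^m)}\,,
\]
which belongs to both bases.

In a commutative Hopf algebra, $\sum_mt^mD_m$ is an algebra map. In positive
degrees it equals $(1+t)\sum_{m\geq0}t^mK_m$. So the homogeneous $x$ with
$K_m(x)\geq0$ for all $m$ are closed under products. By the $k$-rectangle
factorization~\cite{LM} and the identity $s^{(3)}_{211}=h_2e_2$, every
$k$-Schur function with $k\leq3$ is a product of Schur functions of degree at
most $k$ and, when $k=3$, of copies of $s_{22}=s^{(3)}_{22}$. The former
satisfy the condition by Theorem~\ref{th:schur}. For the latter,
$K_0,\dotsc,K_3$ take the values $s_{22}$, $h_2e_2$, $h_2e_2$, $s_{22}$.
\end{proof}

\begin{remark}
We do not know whether the $k$-Schur basis is enveloping for $k\geq4$, nor
whether the Schubert basis is for the affine Grassmannians of other types,
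including the symplectic one considered in~\cite{LLS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} S.~Assaf and P.~McNamara, \emph{A Pieri rule for skew shapes},
with an appendix by T.~Lam, J. Combin. Theory Ser. A \textbf{118} (2011),
277--290.

\bibitem{BSS} G.~Benkart, F.~Sottile, and J.~Stroomer, \emph{Tableau switching:
algorithms and applications}, J. Combin. Theory Ser. A \textbf{76} (1996),
11--43.

\bibitem{BL} N.~Bergeron and H.~Li, \emph{Algebraic structures on Grothendieck
groups of a tower of algebras}, arXiv:math/0612170.

\bibitem{Bl} J.~Blasiak, \emph{Kronecker coefficients for one hook shape},
arXiv:1209.2018.

\bibitem{BMOR} E.~Briand, P.~McNamara, R.~Orellana, and M.~Rosas,
\emph{Commutation and normal ordering for operators on symmetric functions},
arXiv:1509.02581.

\bibitem{Fu} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{H1} M.~Haiman, \emph{On mixed insertion, symmetry, and shifted Young
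tableaux}, J. Combin. Theory Ser. A \textbf{50} (1989), 196--225.

\bibitem{H2} M.~Haiman, \emph{Dual equivalence with applications, including a
conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{Hay} T.~Hayashi, \emph{A decomposition rule for certain tensor product
representations of the symmetric groups}, arXiv:1507.02047.

\bibitem{JL} N.~Jing and N.~Liu, \emph{A skew Murnaghan--Nakayama rule for Hopf
dual pairs}, arXiv:2606.15138.

\bibitem{Ka} S.-I.~Kato, \emph{Duality for representations of a Hecke algebra},
Proc. Amer. Math. Soc. \textbf{119} (1993), 941--946.

\bibitem{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{Ko} M.~Konvalinka, \emph{Skew quantum Murnaghan-Nakayama rule},
arXiv:1101.5250.

\bibitem{La} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian},
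J. Amer. Math. Soc. \textbf{21} (2008), 259--281.

\bibitem{LLS} T.~Lam, A.~Lauve, and F.~Sottile, \emph{Skew
Littlewood-Richardson rules from Hopf algebras}, arXiv:0908.3714. (Numbering
refers to the arXiv version.)

\bibitem{LM} L.~Lapointe and J.~Morse, \emph{A $k$-tableau characterization of
$k$-Schur functions}, Adv. Math. \textbf{213} (2007), 183--204.

\bibitem{LS} M.~Linckelmann and S.~Schroll, \emph{A two-sided $q$-analogue of
the Coxeter complex}, J. Algebra \textbf{289} (2005), 128--134.

\bibitem{Liu} R.~I.~Liu, \emph{A simplified Kronecker rule for one hook shape},
arXiv:1412.2180.

\bibitem{MR} C.~Malvenuto and C.~Reutenauer, \emph{Duality between
quasi-symmetric functions and the Solomon descent algebra}, J. Algebra
\textbf{177} (1995), 967--982.

\bibitem{Sag} B.~Sagan, \emph{Shifted tableaux, Schur $Q$-functions, and a
conjecture of R.~Stanley}, J. Combin. Theory Ser. A \textbf{45} (1987), 62--103.

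\bibitem{SS} B.~Sagan and R.~Stanley, \emph{Robinson-Schensted algorithms for
skew tableaux}, J. Combin. Theory Ser. A \textbf{55} (1990), 161--193.

\bibitem{Ser} L.~Serrano, \emph{The shifted plactic monoid}, Math. Z.
\textbf{266} (2010), 363--392.

\bibitem{Ta} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras},
J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem{TY} H.~Thomas and A.~Yong, \emph{A combinatorial rule for
(co)minuscule Schubert calculus}, Adv. Math. \textbf{222} (2009), 596--620.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and
KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

\bibitem{Wo} D.~Worley, \emph{A theory of shifted Young tableaux}, Ph.D.
thesis, MIT, 1984.

\end{thebibliography}

\end{document}
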